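\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\id}{id}

\title{The Failure of the Moment Measure Theorem\\ in Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cordero-Erausquin and Klartag proved that every centered, non-degenerate probability measure on $\mathbb{R}^n$ has the form $(\nabla u)_{\#}e^{-u}dx$ with $u$ convex. Bahr and Boschert asked for a free analog, and obtained one for a single variable and for small even perturbations of the semicircular potential. We show that the free analog is false for every $n\ge 2$, even if the convex potential is allowed to be non-smooth. For large $n$ it fails on an open set of laws. This set contains every isotropic law which generates an amenable algebra and satisfies two mild fourth moment conditions, such as the uniform measure on $\{-1,1\}^n$ or on any isotropic convex body. It follows that, for large $n$, free moment laws are nowhere dense near the semicircular law. The proof compares free optimal couplings with the couplings available to random matrices, using a free version of quiet planting.
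\end{abstract}

\textbf{\textit{Keywords---}}Free Probability, Optimal Transport, Moment Measure, Free Gibbs Law, Quiet Planting

\section{Introduction}

Let $\mu$ be a probability measure on $\mathbb{R}^n$ which has barycenter zero and is not carried by a hyperplane. By \cite{CEK}, there is an essentially unique convex function $u$ whose gradient sends the Gibbs measure $e^{-u}dx$ to $\mu$; a proof by optimal transport is given in \cite{San}. Bahr and Boschert \cite{BB} asked whether non-commutative (nc) laws can be parametrized by potentials in the same way. They proved existence in one variable, for all centered measures other than $\delta_0$ with finite variance. In several variables they treated the free Gibbs laws of small even perturbations of the quadratic potential, and asked whether the one variable theorem extends. We will show that it does not.

Throughout, a \emph{tuple} is an $n$-tuple of bounded self-adjoint elements of a von Neumann algebra with a faithful normal tracial state $\tau$. We write $\ip{X}{Y}=\sum_i\tau(X_iY_i)$ and $\|X\|_2^2=\ip{X}{X}$, and $E[\,\cdot\,|Y]$ is the conditional expectation onto $W^*(Y)$. The law of $X$ is the functional $P\mapsto\tau(P(X))$ on nc polynomials, and $\sigma$ is the law of a standard free semicircular tuple. The laws of tuples with $\max_i\|X_i\|\le R$ form a space $\Sigma_R$, which is compact for the convergence of moments. For $\mathcal O\subset\Sigma_R$, the microstate space $\Gamma_R(\mathcal O,N)$ consists of the tuples in $(\M_N,\tr)$ whose law is in $\mathcal O$. A law is \emph{(Connes) embeddable} if each of its neighborhoods has microstates for all large $N$.

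A coupling of $\mu$ and $\nu$ is a pair of tuples in one algebra having these laws. As in \cite{BV}, $W_2(\mu,\nu)$ is the minimum of $\|X-Y\|_2$ over all couplings. The same couplings maximize $\ip{X}{Y}$. We call them optimal, and denote the maximum by $T(\mu,\nu)$.

Suppose $Y$ has the free Gibbs law of a potential $U$ and $X=\mathcal DU(Y)$ is the cyclic gradient. Then $Y$ has finite free entropy, so its law is embeddable, and it satisfies the Schwinger-Dyson equation
\begin{align}\label{SD}
\tau(X_iP(Y))=\tau\otimes\tau(\partial_iP(Y))\qquad\text{for all $i$ and all polynomials $P$},
\end{align}
where $\partial_i$ is the free difference quotient. Suppose also that $U$ is convex, in the sense that $\tau(U(\cdot))$ is convex in every tracial algebra, at least on an operator norm ball containing $Y$. If $Y'$ has the same law as $Y$, then
\[
0=\tau(U(Y'))-\tau(U(Y))\ge\ip{X}{Y'-Y},
\]
so $(X,Y)$ is an optimal coupling. Since our results are negative, we keep only these consequences.

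\begin{definition}\label{def-moment}
A law $\mu$ is a free moment law if there are a tuple $Y$ with embeddable law and a tuple $X\in W^*(Y)^n$ with law $\mu$, such that \eqref{SD} holds and $(X,Y)$ is an optimal coupling.
\end{definition}

No smoothness is required here. By the duality in \cite{GJNS}, optimality says exactly that $X$ is a subgradient at $Y$ of a potential which is $E$-convex in the sense of that paper. Convexity is part of the classical theorem and of the one variable definition in \cite{BB}. The multivariable definition in \cite{BB} does not impose it, although sufficiently small perturbations of the quadratic potential have it. We make no claim about non-convex potentials.

Taking $P=1$ and $P=Y_i$ in \eqref{SD} shows that $X$ is centered and that
\begin{align}\label{opt}
\ip{X'}{Y'}\le\ip{X}{Y}=n\qquad\text{whenever $X'\sim X$ and $Y'\sim Y$ in law}.
\end{align}
The class of free moment laws is invariant under invertible real linear maps $L$, since we may replace $(X,Y)$ by $(LX,(L^{T})^{-1}Y)$.

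Our main result, Theorem \ref{main}, is that in high dimension a tuple which generates an amenable algebra and is reasonably spread out is not a free moment law, nor a limit of them. For example, $n$ free copies of a bounded, centered, nonzero variable always form a free moment law, but $n$ independent commuting copies do not once $n$ is large. We deduce that for large $n$ the free moment laws are nowhere dense near $\sigma$, and that they omit centered translates of free Gibbs laws of polynomials (Corollary \ref{nowhere}). For every $n\ge2$, Theorem \ref{example} gives a counterexample which is as close as we like to a semicircular tuple in operator norm.

The closest earlier work is that of Jekel \cite{Jek25}, who solved a regularized form of the variational problem of \cite{San} with laws replaced by model-theoretic types. He also showed by a separability argument that most types are not pushforwards of strongly convex Gibbs types at all. That kind of obstruction does not apply to amenable laws, which are all pushforwards of $\sigma$. Differences between free and matricial Wasserstein distances were found in \cite[\S6.1]{GJNS}, using the failure of Connes embedding, and in \cite[\S4.4]{Jek25}. Corollary \ref{brenier} gives such a difference between $\sigma$ and a classical measure. For applications of free moment laws to Stein kernels, see \cite{Diez}.

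The paper has two main parts. In Section 2 we prove that if a free moment law has a semicircular conditional expectation, then its microstates must correlate well with GUE matrices. In Section 3 we show that amenable laws violate this condition. The computation behind the coupling used there is carried out in the appendix, and Section 4 lists some questions.

\section{A Necessary Condition}

\subsection{Main Result for Any Number of Variables}

Let $G=(G_1,\dots,G_n)$ be independent $N\times N$ GUE matrices with $\mathbb E\tr G_i^2=1$. For $\mu\in\Sigma_R$, we define the Gaussian width of its microstates by
\begin{align*}
w_R(\mu)=\inf_{\mathcal O\ni\mu}\ \limsup_{N\to\infty}\ \mathbb E\sup_{A\in\Gamma_R(\mathcal O,N)}\ip{A}{G},
\end{align*}
where $\mathcal O$ runs over open sets and $\sup\emptyset=-\infty$.

\begin{theorem}\label{necessary}
Let $\mu\in\Sigma_R$ be a free moment law. Suppose that $a>0$, $0\le\rho\le1$, and some coupling $(X',S)$ of $\mu$ and $\sigma$ satisfies
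\[
\|E[X'|S]-aS\|_2\le\rho\,\|aS\|_2 .
\]
Then $w_R(\mu)\ge(1-5\rho^{2/3})\,an$.
\end{theorem}

When $\rho=0$ we have $\ip{X'}{S}=an$. The theorem then says that this correlation, which was obtained in an abstract algebra, can be matched by microstates against typical GUE matrices.

\subsection{The Functional \texorpdfstring{$w_R(\mu)$}{w}}

By its definition, $w_R$ is upper semi-continuous on $\Sigma_R$ and is non-negative at embeddable laws. It bounds the correlation of any coupling which is given by a function.

\begin{lemma}\label{maps}
Let $Y,S^1,\dots,S^m$ be free, with $\law(Y)$ embeddable and $S^k\sim\sigma$. Let $S=\sum_kc_kS^k$ with $c_k$ real and $\sum_kc_k^2=1$. If $Z$ is a tuple in $W^*(Y,S^1,\dots,S^m)$ with law in $\Sigma_R$, then $\ip{Z}{S}\le w_R(\law Z)$.
\end{lemma}

\begin{proof}
Fix an open $\mathcal O\ni\law Z$ and let $f(s)=\max(-R,\min(s,R))$. As $f$ is $1$-Lipschitz for $\|\cdot\|_2$, we may approximate $Z$ in $\|\cdot\|_2$ by $Z'=f(P(Y,S^1,\dots,S^m))$, where $P$ is a tuple of self-adjoint polynomials and $\law Z'\in\mathcal O$. Define $Z'_N$ by substituting bounded deterministic matrices converging in law to $Y$, and independent GUE tuples $G^k$. Put $G=\sum_kc_kG^k$. By asymptotic freeness \cite[\S5.4]{AGZ}, $Z_N'\in\Gamma_R(\mathcal O,N)$ with probability tending to one, and $\ip{Z'_N}{G}\to\ip{Z'}{S}$ in probability. All the inner products involved are bounded by $R\sqrt n\|G\|_2$, so we may take expectations. Now let $Z'\to Z$.
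\end{proof}

To bound $w_R$ from above, we use two standard facts, in which $C_0$ is a universal constant.
\begin{enumerate}
\item[(N)] For $0<\kappa\le1$, the unitary group of $\M_N$, and the set of projections of a given rank, have $\kappa$-nets in operator norm with at most $(C_0/\kappa)^d$ points, where $d$ is the real dimension of the set \cite{Sza}.
\item[(B)] If the covariance of a real Gaussian vector has $d\ge N^2/2$ eigenvalues which are at least $1/(4N^2)$, then the vector lies in any given ball of radius $s$ with probability at most $(C_0s)^d$.
\end{enumerate}
For (B), project onto the $d$ eigenvectors and multiply the maximum of the density by the volume of the ball. Note that $G$ has covariance $N^{-2}\id$ with respect to $\ip{\cdot}{\cdot}$.

\subsection{A Stationary Chain}

We will often \emph{glue} two algebras $M_1,M_2$ which contain tuples with the same law. This means that we identify the two tuples and take the amalgamated free product over the algebra $B$ which they generate. In the result, $E_{M_2}(y)=E_B(y)$ for $y\in M_1$.

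Fix $(X,Y)$ as in Definition \ref{def-moment}. We need a discrete form of the stationary Langevin equation $dY=-X\,dt+\sqrt2\,dS$. Stationary solutions and infinitesimal estimates for $W_2$ were developed by Dabrowski \cite{Dab}, and the use of convexity to contract two solutions appears in \cite{GS09}. We give direct proofs of the statements we need.

\begin{lemma}\label{tangent}
If $S\sim\sigma$ is free from $Y$, then the laws of $Y+hX$ and $Y+\sqrt{2h}\,S$ are at $W_2$ distance $h\,\omega(h)$, where $\omega(h)\to0$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
First let $(Z_s)_{0\le s\le h}$ be any path of tuples which is continuous in $\|\cdot\|_2$, is differentiable on $(0,h)$, and has $\|E[\dot Z_s|Z_s]\|_2\le L$. We claim that
\[
\phi(s)=W_2(\law Z_s,\law Z_0)^2
\]
satisfies $\phi(h)\le L^2h^2$. Given $s$, glue on over $W^*(Z_s)$ a tuple $Z'\sim Z_0$ which is optimally coupled to $Z_s$. Then
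\[
\phi(s+r)\le\|Z_{s+r}-Z'\|_2^2=\phi(s)+2r\ip{E[\dot Z_s|Z_s]}{Z_s-Z'}+o(r).
\]
So the continuous function $\phi$ has upper right derivative at most $2L\sqrt\phi$, and the claim follows.

Now put $Y_s=Y+\sqrt{2s}\,S$. By \cite[\S3]{Voi5}, the conjugate variables of $Y_s$ are given by both of the expressions
\[
\xi_s=E[X|Y_s]=(2s)^{-1/2}E[S|Y_s],
\]
and the second is $E[\dot Y_s|Y_s]$. For a tuple $P$ of self-adjoint polynomials and $h\le1$, let $Z_s=Y_s+(h-s)P(Y_s)$. Then
\[
E[\dot Z_s|Y_s]=E[X-P(Y_s)|Y_s]+(h-s)JP(Y_s)\#\xi_s,
\]
where $(JP)_{ij}=\partial_jP_i$ and $(b\otimes b')\#y=byb'$. This has norm at most $\|X-P(Y)\|_2+C_P\sqrt h$, and $W^*(Z_s)\subset W^*(Y_s)$. Since $Z_0=Y+hP(Y)$ and $Z_h=Y_h$, the claim gives $\omega(h)\le2\|X-P(Y)\|_2+C_P\sqrt h$. The first term is as small as we wish, because $X\in W^*(Y)^n$.
\end{proof}

Fix $t>0$ and let $h=t/m$. Starting from $(X^0,Y^0)=(X,Y)$, we construct copies $(X^k,Y^k)$ of $(X,Y)$ for $1\le k\le m$. At step $k$, adjoin $S^k\sim\sigma$ free from everything constructed so far. By Lemma \ref{tangent} and two gluings, we can then choose $(X^k,Y^k)$ with
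\begin{align}\label{chain}
Y^k+hX^k=Y^{k-1}+\sqrt{2h}\,S^k+e^k,\qquad\|e^k\|_2\le h\,\omega(h).
\end{align}
Let $\mathcal P=W^*(Y^0,S^1,\dots,S^m)$.

\begin{lemma}\label{strong}
As $m\to\infty$ with $t$ fixed, uniformly in $k\le m$,
\[
\|Y^k-Y^0\|_2\le\sqrt{2nt}+o(1),\qquad\|X^k-E_{\mathcal P}X^k\|_2=o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{opt}, $\ip{X^k}{Y^k-Y^0}\ge0$. Hence
\[
\|Y^k-Y^0\|_2\le\|Y^k+hX^k-Y^0\|_2\le\big(\|Y^{k-1}-Y^0\|_2^2+2nh\big)^{1/2}+h\,\omega(h),
\]
and by induction $\|Y^k-Y^0\|_2\le\sqrt{2nkh}+kh\,\omega(h)$.

Next, glue two copies of the whole construction over $\mathcal P$, and mark the second copy with bars. By \eqref{opt},
\[
\ip{X^k-\bar X^k}{Y^k-\bar Y^k}=2n-\ip{X^k}{\bar Y^k}-\ip{\bar X^k}{Y^k}\ge0 .
\]
Subtracting the two copies of \eqref{chain} therefore gives
\[
\|Y^k-\bar Y^k\|_2\le\|Y^{k-1}-\bar Y^{k-1}\|_2+2h\,\omega(h),
\]
so $\|Y^k-\bar Y^k\|_2\le2t\,\omega(h)$. For any tuple of polynomials $P$,
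\[
\sqrt2\,\|X^k-E_{\mathcal P}X^k\|_2=\|X^k-\bar X^k\|_2\le2\|X-P(Y)\|_2+C_P\,t\,\omega(h),
\]
which proves the second estimate.
\end{proof}

\subsection{Bounding the Functional}

\begin{proof}[Proof of Theorem \ref{necessary}]
We may assume $\rho>0$. Let $\Pi$ be the orthogonal projection onto the real span of the $m$ tuples $S^1,\dots,S^m$. Thus $\sqrt n\|\Pi Z\|_2$ is the maximum of $\ip{Z}{S}$ over $S=\sum_kc_kS^k$ with $\sum_kc_k^2=1$.

Apply Lemma \ref{maps} to $E_{\mathcal P}X^k$, whose law tends to $\mu$ by Lemma \ref{strong}. Upper semi-continuity gives
\begin{align}\label{beta}
\|\Pi X^k\|_2\le\beta+o(1),\qquad\beta=w_R(\mu)/\sqrt n .
\end{align}

To bound $\Pi Y^k$, take any $S$ as above and glue on the coupling $(X',S)$ over $W^*(S)$. The tuple $\Delta=E[X'|S]-aS$ is centered and free from $Y^0$, so $\ip{\Delta}{Y^0}=0$. By \eqref{opt},
\[
n\ge\ip{X'}{Y^k}=a\ip{S}{Y^k}+\ip{\Delta}{Y^k-Y^0}.
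\]
Put $b=a\sqrt n$, so that $\|\Delta\|_2\le\rho b$. Lemma \ref{strong} now yields
\begin{align}\label{alpha}
y_k:=\|\Pi Y^k\|_2\le\alpha+o(1),\qquad\alpha=\frac nb+\rho\sqrt{2nt}.
\end{align}

Apply $\Pi$ to \eqref{chain}. As $\Pi Y^{k-1}$ is orthogonal to $S^k$, \eqref{beta} and \eqref{alpha} show that
\[
y_k+h(\beta+o(1))\ge\big(y_{k-1}^2+2nh\big)^{1/2}\ge y_{k-1}+\frac{nh}{\alpha+o(1)} .
\]
Summing over $k$ and letting $m\to\infty$, we find $\beta\ge n/\alpha-\alpha/t$. Choose $t=n/(2b^2\rho^{2/3})$. Then $\alpha=n(1+\rho^{2/3})/b$, and
\[
\frac\beta b\ge\frac1{1+\rho^{2/3}}-2\rho^{2/3}(1+\rho^{2/3})\ge1-5\rho^{2/3}.\qedhere
\]
\end{proof}

\subsection{An Example for Every \texorpdfstring{$n\ge2$}{n at least 2}}

Let $S\sim\sigma$, and embed $W^*(S)$ diagonally in $W^*(S)\oplus W^*(S)$, with equal weights on the summands. Let $S'\sim\sigma$ be free from this algebra, and put
\[
X^{\ep,\delta}=\big((1+\ep)S\oplus(1-\ep)S\big)+\delta S'.
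\]
This tuple is centered and embeddable, and for $\delta>0$ it has bounded conjugate variables \cite[\S3]{Voi5}. The idea of separating microstates from GUE matrices by a hidden block structure is also used in \cite{Jek25,OAI,Jek26}.

\begin{theorem}\label{example}
Let $n\ge2$. For every sufficiently small $\ep>0$ there is $\delta_0>0$ such that the law of $X^{\ep,\delta}$ is not a free moment law for $0\le\delta<\delta_0$.
\end{theorem}

\begin{proof}
We have $E[X^{\ep,\delta}|S]=S$. By Theorem \ref{necessary} and upper semi-continuity, it is enough to prove that $w_3(\law X)<n$ for $X=X^{\ep,0}$.

For a projection $p$ of rank $\lfloor N/2\rfloor$, write $A^p=pAp+(1-p)A(1-p)$. These projections form a manifold of real dimension $d\sim N^2/2$, and $G-G^p$ is a Gaussian vector with covariance $N^{-2}\id$ on a space of dimension $nd$. When $\|G\|_2\le2\sqrt n$, moving $p$ by $\kappa$ in norm moves $G^p$ by at most $8\kappa\sqrt n$. So (N) and (B) give
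\[
\mathbb P\Big(\inf_p\|G-G^p\|_2\le\kappa\Big)\le(C_0/\kappa)^d\,(9C_0\kappa\sqrt n)^{nd}+o(1).
\]
Since $n\ge2$, this tends to zero for some $\kappa=\kappa(n)>0$. Thus $\sup_p\|G^p\|_2^2\le n-\kappa^2+o(1)$ with probability tending to one.

The laws of $(1\pm\ep)S$ are distinct factorial traces, so their representations are disjoint and $W^*(X)$ contains the central projection $1\oplus0$. Approximate it in $\|\cdot\|_2$ by a self-adjoint polynomial in $X$ truncated to $[0,1]$. Evaluating this expression on a good enough microstate $A$ gives a matrix which is nearly a projection, has trace near $1/2$, and nearly commutes with $A$. Hence, given $\eta>0$, there is $\mathcal O$ such that for large $N$ each $A\in\Gamma_3(\mathcal O,N)$ has $\|A-A^p\|_2\le\eta$ for some $p$. Then $\ip{A}{G}\le\|A\|_2\|G^p\|_2+\eta\|G\|_2$, and so
\[
w_3(\law X)\le\sqrt{n(1+\ep^2)}\sqrt{n-\kappa^2}.
\]
This is less than $n$ for small $\ep$.
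\end{proof}

\section{The Amenable Case}

Theorem \ref{example} leaves open whether free moment laws are dense, and whether they include the classical measures. To answer both questions we consider the following tuples.

\begin{definition}
A tuple $X$ is $\ep$-spread if $\tau(X_i)=0$, $\tau(X_iX_j)=\delta_{ij}$, and
\[
\Big\|\frac1n\sum_iX_i^2-1\Big\|_2^2<\ep,\qquad\sum_{i,j,k,l}|\tau(X_iX_jX_kX_l)|^2<\ep n^3 .
\]
\end{definition}

For a classical random vector $X$ with an independent copy $X'$, the first inequality is a weak thin shell condition, and the second reads $\mathbb E(X\cdot X')^4<\ep n^3$. In the usual examples this last expectation is of order $n^2$; see Section \ref{examples}.

\begin{theorem}\label{main}
There is a universal $\ep_0>0$ with the following property. If $X$ is $\ep_0$-spread, $W^*(X)$ is amenable, and $\mu=\law X\in\Sigma_R$, then $\mu$ has a neighborhood in $\Sigma_R$ which contains no free moment law.
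\end{theorem}

The proof has two steps. We first couple $X$ to a semicircular tuple so that $E[X|S]$ is close to $2S/\sqrt n$. We then show that $w_R(\mu)$ falls short of $2\sqrt n$ by a constant factor.

From now on $X$ is $\ep$-spread and $M=W^*(X)$. We fix a parameter $0<\theta<1$. In this section and the appendix, $o(1)$ denotes a quantity which tends to zero as $\ep\to0$ with $\theta$ fixed, uniformly in $n$ and $X$, and $o(\sqrt n)$ means $o(1)\sqrt n$. For a multi-index $I=(i_1,\dots,i_k)$ we write $|I|=k$ and $x_I=x_{i_1}\cdots x_{i_k}$. Both steps use a truncation of $X/\sqrt n$.

\begin{lemma}\label{trunc}
We have $n>1/\ep$, and there is a tuple $x\in M^n$ with
\begin{align}\label{xbounds}
\sum_ix_i^2\le1,\qquad\big(\tau(x_ix_j)\big)_{ij}\le\frac1n,\qquad\|X-\sqrt n\,x\|_2=o(\sqrt n).
\end{align}
Moreover, the numbers $q_k=\sum_i\sum_{|I|=k}|\tau(X_ix_I)|^2$ satisfy $q_0=0$, $q_1\le1$, and $q_k\le\sqrt\ep$ for $k\ge2$.
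\end{lemma}

\begin{proof}
The element $Q=\frac1n\sum_iX_i\otimes X_i$ of $M\otimes M^{op}$ has $\|Q\|_2^2=1/n$ and $\|Q\|_4^4<\ep/n$. Since $\|Q\|_2\le\|Q\|_4$, we get $n>1/\ep$.

Let $n'=(1+\ep^{1/3})n$, let $p$ be the spectral projection of $\sum_iX_i^2$ for $[0,n']$, and put $x_i=pX_ip/\sqrt{n'}$. The first two bounds in \eqref{xbounds} are immediate. By Chebyshev's inequality $\tau(1-p)\le\ep^{1/3}$, so
\[
\frac1n\sum_i\|X_i(1-p)\|_2^2\le\ep^{1/3}+\ep^{1/2},
\]
which gives the third. Bessel's inequality gives $q_1\le\|x\|_2^2\le1$. Finally, $Q_x=\sum_ix_i\otimes x_i$ is a contraction by Cauchy-Schwarz, and it is $n/n'$ times a compression of $Q$. For $k\ge2$ we obtain
\[
q_k=n\,\tau\otimes\tau(QQ_x^k)\le n\|Q\|_2\|Q_x\|_4^2\le\sqrt\ep.\qedhere
\]
\end{proof}

\subsection{A Quiet Coupling}

The obvious way to correlate a semicircular tuple with $x$ is to add a multiple of $x$ to it. To keep $X$ hidden from the resulting tuple, we also reduce the variance in the directions determined by $x$. This is a free analog of the quiet planting used in \cite{BKW,BBKMW} to argue that spectral bounds for random optimization problems are hard to improve.

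In $\M_n(M\otimes M^{op})$, let $H_1$ and $H_2$ have entries
\[
(H_1)_{ij}=(x_i\otimes1)(x_j\otimes1),\qquad(H_2)_{ij}=(1\otimes x_i)(1\otimes x_j).
\]
These are positive contractions by \eqref{xbounds}. Put $\Lambda_j=(1-\theta^2H_j)^{1/2}$. Let $c=(c_1,\dots,c_n)$ be a standard circular system free from $M$, and define
\begin{align}\label{planted}
Z=(\Lambda_1\Lambda_2)\#c,\qquad V=\frac{Z+Z^*}{\sqrt2},\qquad\tilde S=2\theta x+V,
\end{align}
where $(B\#c)_i=\sum_jB_{ij}\#c_j$ and adjoints of tuples are taken entrywise. The entries of $\Lambda_1\Lambda_2$ are finite sums of simple tensors, so $\tilde S$ is bounded. Although $\|X\|_2=\sqrt n$, only a bounded part of $X$ can be recovered from $\tilde S$.

\begin{lemma}\label{hidden}
$\|E[X|\tilde S]\|_2\le2\theta+o(1)$.
\end{lemma}

We prove this in the appendix. One more gluing makes the second tuple exactly semicircular.

\begin{proposition}\label{quiet}
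There is a coupling $(X,S)$ of $\law X$ and $\sigma$ such that
\[
\Big\|E[X|S]-\frac{2\theta}{\sqrt n}S\Big\|_2=o(1).
\]
\end{proposition}

\begin{proof}
Let $S=(c+c^*)/\sqrt2$. Since $(1-\Lambda_j)^2\le H_j$, each $1-\Lambda_j$ has norm at most $1$ in $L^2(\Tr\otimes\tau\otimes\tau)$. The norm of $1-\Lambda_1\Lambda_2$ in that space equals $\|V-S\|_2$, so $\|V-S\|_2\le2$ and $\|\tilde S-S\|_2\le4$.

Glue two copies of $W^*(M,c)$ over $W^*(\tilde S)$. Take $X$ from the first copy and $S$ from the second. With $\tilde X=E[X|\tilde S]$, we have $E[X|S]=E[\tilde X|S]$. Lemmas \ref{trunc} and \ref{hidden} give $\|E[X|S]\|_2\le2\theta+o(1)$ and
\[
\ip{X}{S}=\ip{\tilde X}{S}\ge\ip{X}{\tilde S}-4\|\tilde X\|_2=2\theta\ip{X}{x}-4\|\tilde X\|_2\ge(2\theta-o(1))\sqrt n .
\]
The result follows on expanding the square.
\end{proof}

\subsection{The Width of an Amenable Law}

We now assume that $M$ is amenable, hence hyperfinite \cite{Con}, and write $\mu=\law X\in\Sigma_R$. We use the following result of Jung \cite[\S4]{Jung}.
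\begin{enumerate}
\item[(J)] For every $\eta>0$ there is an open $\mathcal O\ni\mu$ such that, for large $N$, any $A,A'\in\Gamma_R(\mathcal O,N)$ satisfy $\|A'-uAu^*\|_2\le\eta$ for some unitary $u$.
\end{enumerate}

\begin{proposition}\label{width}
There is a universal $c_0\in(0,1)$ such that
\[
w_R(\mu)\le(2-c_0+o(1))\sqrt n .
\]
\end{proposition}

\begin{proof}
Take $\mathcal O$ from (J) with $\eta=\ep$. Choose a finite dimensional unital subalgebra $B\subset M$ with $\law(E_BX)\in\mathcal O$ and $\|x-E_Bx\|_2\le\ep$. Choose $*$-homomorphisms $\pi_N:B\to\M_N$, not necessarily unital, with $\tr\circ\pi_N\to\tau$. Put $A=\pi_N(E_BX)$, $b=\pi_N(E_Bx)$ and $d=A-\sqrt n\,b$. For large $N$ we have $A\in\Gamma_R(\mathcal O,N)$ and, by \eqref{xbounds},
\[
\sum_ib_i^2\le1,\qquad\big(\tr(b_ib_j)\big)_{ij}\le\frac2n,\qquad\|b\|_2=1-o(1),\qquad\|d\|_2=o(\sqrt n).
\]
By (J),
\begin{align}\label{three}
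\sup_{A'\in\Gamma_R(\mathcal O,N)}\ip{A'}{G}\le\sqrt n\sup_u\ip{ubu^*}{G}+\sup_u\ip{udu^*}{G}+\ep\|G\|_2 .
\end{align}

For the middle term, let $|d|=(\sum_id_i^2)^{1/2}$. For unitaries $u,v$ we have
\[
\|udu^*-vdv^*\|_2\le2\big\|(u-v)|d|\big\|_2 .
\]
So the increments of $\ip{udu^*}{G}$ are dominated by those of the Gaussian process $2\re\tr((G_1+iG_2)^*u|d|)$. By the Sudakov-Fernique inequality, the middle term has expectation at most $2\sqrt2\|d\|_2=o(\sqrt n)$.

For the first term, consider the self-adjoint operator $\mathbf Ty=\sum_iG_iyb_i$ on $L^2(\M_N)$. For unitary $u$,
\begin{align}\label{square}
\ip{ubu^*}{G}=\tr(u^*\mathbf Tu)=\tfrac14\big(\|\mathbf Tu\|_2^2+4-\|\mathbf Tu-2u\|_2^2\big).
\end{align}
The norm of $\mathbf T$ is at most that of $\sum_iG_i\otimes E_Bx_i$ in $\M_N\otimes B^{op}$. By the strong convergence of GUE matrices \cite{HT}, the latter converges almost surely to $\|\sum_iS_i\otimes E_Bx_i\|$. This is at most $2$, as we see by writing $S_i$ as a sum of a creation operator and its adjoint. It remains to show that no unitary is close to being an eigenvector of $\mathbf T$ with eigenvalue $2$.

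For fixed $u$, the matrix $u^*\mathbf Tu$ has the same distribution as $\sum_iG_ib_i$. This is a Gaussian vector in the real Hilbert space $\M_N$ of dimension $2N^2$. Its covariance is $\mathcal C/(2N^2)$, where
\[
\mathcal Cy=y\sum_ib_i^2+\sum_ib_iy^*b_i .
\]
The normalized Hilbert-Schmidt norm of $\mathcal C-\id$ is at most
\[
\Big\|1-\sum_ib_i^2\Big\|_2+\Big(\sum_{i,j}\tr(b_ib_j)^2\Big)^{1/2}\le\big(1-\|b\|_2^2\big)^{1/2}+\frac2{\sqrt n}=o(1).
\]
For small $\ep$, at least $3N^2/2$ eigenvalues of $\mathcal C$ therefore exceed $1/2$. When $\|\mathbf T\|\le3$, the map $u\mapsto\mathbf Tu-2u$ is $5$-Lipschitz. So for $6C_0\kappa\le1$, (N) and (B) give
\[
\mathbb P\Big(\|\mathbf T\|\le3,\ \inf_u\|\mathbf Tu-2u\|_2\le\kappa\Big)\le(C_0/\kappa)^{N^2}(6C_0\kappa)^{3N^2/2}.
\]
This tends to zero as $N\to\infty$ for a small universal $\kappa$. Using \eqref{square}, and the bound $|\ip{ubu^*}{G}|\le\|G\|_2$ on the exceptional event, we obtain
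\[
\limsup_{N\to\infty}\mathbb E\sup_u\ip{ubu^*}{G}\le2-\kappa^2/4 .
\]
Together with \eqref{three}, this proves the proposition with $c_0=\kappa^2/4$.
\end{proof}

We can now combine the two steps.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta$ with $2\theta=2-c_0/2$. Take $\mathcal O$ from (J) with $\eta=\ep$, and shrink it so that $w_R\le w_R(\mu)+1$ on $\mathcal O$. Suppose that $\mu'\in\mathcal O$ is a free moment law. It is embeddable, since it is realized in an embeddable algebra. Applying (J) to microstates converging to $\mu$ and to $\mu'$, and passing to a limit of their joint laws, gives $W_2(\mu,\mu')\le\ep$.

Glue an optimal coupling $(X,X')$ of $\mu$ and $\mu'$ to the coupling of Proposition \ref{quiet}. Then $(X',S)$ satisfies the hypothesis of Theorem \ref{necessary} with $a=2\theta/\sqrt n$ and $\rho=o(1)$. With Proposition \ref{width}, we get
\[
(2-c_0/2-o(1))\sqrt n\le w_R(\mu')\le(2-c_0+o(1))\sqrt n .
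\]
This is impossible once $\ep$ is below a universal constant.
\end{proof}

\subsection{Consequences}

By a free Gibbs law of $U$ with cutoff $R'$ we mean a maximizer of $\chi(\nu)-\nu(U)$ over $\Sigma_{R'}$, where $\chi$ is microstates free entropy. Maximizers exist because $\chi$ is upper semi-continuous and bounded above on $\Sigma_{R'}$ \cite{Voi2}.

\begin{corollary}\label{nowhere}
Let $n\ge4/\ep_0$ and $R>2$, and let $\Sigma^0_R$ be the space of centered embeddable laws in $\Sigma_R$.
\begin{enumerate}
\item There is a neighborhood of $\sigma$ in $\Sigma_R^0$ in which the free moment laws are nowhere dense.
\item Every neighborhood of $\sigma$ in $\Sigma_R^0$ contains a law which is not a free moment law and is a translate of a free Gibbs law, with cutoff, of a polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathcal U\subset\Sigma_R^0$ be the open set of laws with invertible covariance matrix $L$ for which $L^{-1/2}X$ is $\ep_0$-spread. For $\sigma$, the two quantities in the definition are $1/n$ and $2n^2+2n$, so $\sigma\in\mathcal U$. The laws of centered matrix tuples are dense in $\mathcal U$, as we see by centering and slightly shrinking microstates. By Theorem \ref{main} and linear invariance, none of these laws is in the closure of the free moment laws. This proves (1).

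For (2), fix $2<R'<R$. Centering a typical large GUE sample gives a tuple $A$ which generates a matrix algebra $\M_k$, has $\max_i\|A_i\|<R'$, and has law in $\mathcal U$ as close to $\sigma$ as we wish. The algebra $\M_k$ is presented on the generators $A_i$ by finitely many polynomial relations $r_j$, and it has a unique tracial state. So for $U=\sum_jr_j^*r_j$, the only law with $\nu(U)=0$ is that of $A$.

Let $\nu_\beta$ be a free Gibbs law of $\beta U$ with cutoff $R'$. Compare it with the law of $A+\delta S$, where $S\sim\sigma$ is free from $A$. This law has finite free entropy, since $A\otimes1+\delta G$ is a microstate for it with high probability. For small $\delta$ we get
\[
\limsup_{\beta\to\infty}\nu_\beta(U)\le\tau(U(A+\delta S)).
\]
Letting $\delta\to0$ and using compactness, $\nu_\beta\to\law A$. For large $\beta$ the centered translate of $\nu_\beta$ lies in $\Sigma_R^0$ and is close to $\law A$, so it is not a free moment law.
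\end{proof}

The same estimates bear on the existence of free monotone transport \cite{GS14}, and on the question in \cite[\S4]{BB} about limits of classical Wasserstein distances. We decrease $\ep_0$ if necessary.

\begin{corollary}\label{brenier}
Let $\mu$ be as in Theorem \ref{main}. Then $T(\mu,\sigma)\ge w_R(\mu)+c_0\sqrt n/4$. In particular, no optimal coupling $(X,S)$ of $\mu$ and $\sigma$ has $X\in W^*(S)^n$. If $A^{(N)}$ are random matrix tuples of norm at most $R$ whose laws converge in probability to $\mu$, then however they are coupled to $G$,
\[
\liminf_{N\to\infty}\mathbb E\|A^{(N)}-G\|_2^2\ge W_2(\mu,\sigma)^2+c_0\sqrt n/2 .
\]
\end{corollary}

\begin{proof}
The first statement follows from Propositions \ref{quiet} and \ref{width} with $2\theta=2-c_0/2$, and the second from Lemma \ref{maps}. For the third, the definition of $w_R$ gives $\limsup_N\mathbb E\ip{A^{(N)}}{G}\le w_R(\mu)$.
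\end{proof}

\subsection{Examples}\label{examples}

\subsubsection{Independent copies}

Let $X_1,\dots,X_n$ be commuting independent copies of a bounded centered variable with variance one and fourth moment $m_4$. The two quantities in the definition of $\ep$-spread are $(m_4-1)/n$ and $3n(n-1)+nm_4^2$. So for large $n$ this is not a free moment law. Free copies of the same variable do form one: take free copies of the pair $(X_1,Y_1)$ given by the one variable theorem of \cite{BB}. Equation \eqref{SD} passes to free products, and \eqref{opt} holds coordinate by coordinate.

\subsubsection{Convex bodies}

Let $X$ be a bounded isotropic log-concave random vector. Borell's lemma gives $\mathbb E(X\cdot X')^4\le Cn^2$ for a universal $C$. Together with the thin shell estimate of \cite{Kla}, it also gives $\mathbb E(|X|^2/n-1)^2\to0$, uniformly as $n\to\infty$. By linear invariance, there is a universal $n_0$ such that for $n\ge n_0$ no compactly supported log-concave density on $\mathbb R^n$ is a free moment law. This includes the uniform measure on every convex body.

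\subsubsection{Clifford generators}

Let $X_1,\dots,X_n$ be anticommuting self-adjoint unitaries with their standard trace. Their moments have the same absolute values as those of independent signs, so Theorem \ref{main} applies for large $n$.

\section{Open Questions}

Our constant $\ep_0$ is small, so Theorem \ref{main} needs many variables. We do not know whether free moment laws are dense when $n=2$, or whether the uniform measure on the vertices of a centered triangle is one. It would be interesting to describe all the classical measures which are free moment laws.

The coupling in Proposition \ref{quiet} is built from an amalgamated free product, and we have not shown that it is embeddable. For this reason, Theorem \ref{main} does not cover potentials which are only known to be convex on matrices. Can the coupling be chosen embeddable? If convexity is dropped altogether, which laws occur for tuples $X\in W^*(Y)^n$ satisfying \eqref{SD}?

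Finally, Theorem \ref{necessary} compares abstract and matricial couplings with the single reference law $\sigma$. One may ask whether such comparisons, made against all free Gibbs laws of convex potentials, determine the closure of the free moment laws.

\appendix
\section{Computing the Conditional Expectation}

This appendix proves Lemma \ref{hidden}. The method is that of the cumulant bound of Schramm and Wein \cite{SW}. A free cumulant bound for a tuple plus free semicircular noise appears in \cite{OAI}; see also \cite{Jek26}. In our case the noise depends on the signal, and we need a cancellation between the two. Constants denoted by $K$, or implicit in $O(\cdot)$, depend only on $\theta$.

The tuple $V$ in \eqref{planted} is obtained from free semicircular variables by left and right multiplications from $M$. It is therefore an $M$-valued semicircular system: its $M$-valued moments are sums over non-crossing pairings. Since $Z^*=(\Lambda_2\Lambda_1)\#c^*$, its covariance is
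\begin{gather*}
\eta_{ij}(y)=E_M(V_iyV_j)=(\id\otimes\tau)\big(C_{ij}(1\otimes y)\big),\\
C=\tfrac12\big(\Lambda_1\Lambda_2^2\Lambda_1+\Lambda_2\Lambda_1^2\Lambda_2\big).
\end{gather*}
Write $C=1-\theta^2(H_1+H_2)+C'$, so that
\[
C'=\tfrac{\theta^2}2\big(H_2-\Lambda_1H_2\Lambda_1+H_1-\Lambda_2H_1\Lambda_2\big).
\]
Let $\mathcal T=\Tr\otimes\id\otimes\tau$, a positive map from $\M_n(M\otimes M^{op})$ to $M$.

\begin{lemma}\label{cov}
We have $C^{-1}\le1+K(H_1+H_2)$ and $\|\mathcal T(C'^*C')\|\le K/n$.
\end{lemma}

\begin{proof}
Put $D_j=1-\Lambda_j$, so that $D_j^2\le H_j$. Then
\[
\Lambda_1H_2\Lambda_1\le2H_2+2D_1^2\le2(H_1+H_2),
\]
and similarly with the indices exchanged. Hence $1-C\le3(H_1+H_2)$. As $(1-\theta^2)^2\le C\le1$, the first bound follows.

We have $H_2-\Lambda_1H_2\Lambda_1=D_1H_2+\Lambda_1H_2D_1$. So $C'$ is a sum of four terms, each a contraction times $A_1A_2$ or $A_2A_1$, where $A_j\in\{H_j,D_j\}$. In both cases $A_j^2\le H_j$. By \eqref{xbounds}, the scalar matrix $(m_{jk})=(\id\otimes\tau)(A_2^2)$ lies between $0$ and $1/n$. Therefore
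\begin{gather*}
\mathcal T(A_1A_2^2A_1)\le\frac1n\mathcal T(H_1)\le\frac1n,\\
\mathcal T(A_2A_1^2A_2)\le\mathcal T(A_2H_1A_2)=\sum_{j,k}m_{kj}x_jx_k\le\frac1n .
\end{gather*}
The triangle inequality for the norm $\|\mathcal T(B^*B)\|^{1/2}$ finishes the proof.
\end{proof}

For $I=(i_1,\dots,i_k)$, let $\partial_I$ be the iterated difference quotient. It sends a monomial in $z_1,\dots,z_n$ to the sum of $P_0\otimes\cdots\otimes P_k$ over all ways of writing it as $P_0z_{i_1}P_1\cdots z_{i_k}P_k$. Define
\[
\ell_I(P)=\tau^{\otimes(k+1)}\big(\partial_IP(\tilde S)\big),\qquad\ell_\emptyset(P)=\tau(P(\tilde S)).
\]
For a standard semicircular tuple these would be the coordinates of $P$ in the Wick basis. For $\tilde S$ they satisfy an approximate Bessel inequality.

\begin{lemma}\label{bessel}
With $\gamma=1+2Kn^{-1/2}$, every polynomial $P$ satisfies
\[
\sum_I\gamma^{-|I|}|\ell_I(P)|^2\le\|P(\tilde S)\|_2^2 .
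\]
\end{lemma}

\begin{proof}
Writing $c$ in terms of $2n$ free semicircular variables identifies $L^2(W^*(M,c))$ with the Fock space $\bigoplus_k(\mathbb C^{2n})^{\otimes k}\otimes L^2(M)^{\otimes(k+1)}$. Fix $k$, number the $L^2(M)$ factors from $0$ to $k$, and put
\[
F=\big(E_M^{\otimes(k+1)}\partial_IP(\tilde S)\big)_{|I|=k}\in(\mathbb C^n)^{\otimes k}\otimes L^2(M)^{\otimes(k+1)} .
\]
For $1\le s\le k$, let $(e_{ij}\otimes b\otimes b')^{(s)}$ act on this space by changing the $s$-th index from $i$ to $j$, multiplying factor $s-1$ on the right by $b$, and multiplying factor $s$ on the left by $b'$. This defines $k$ commuting $*$-anti-representations of $\M_n(M\otimes_{\min}M^{op})$.

By Wick's formula, the $k$-th Fock component of $P(\tilde S)$ is obtained by choosing $k$ unpaired letters $V_i$ and applying $E_M$ to the gaps. Its squared norm is thus $\ip{F}{\mathbf CF}$, where $\mathbf C=C^{(1)}\cdots C^{(k)}$. Let $\iota$ be the isometry $\xi\mapsto\xi\otimes1^{\otimes(k+1)}$ defined on $(\mathbb C^n)^{\otimes k}$. Then $\iota^*F=(\ell_I(P))_{|I|=k}$, so
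\[
\sum_{|I|=k}|\ell_I(P)|^2\le\|\iota^*\mathbf C^{-1}\iota\|\,\ip{F}{\mathbf CF}.
\]

It remains to show that $\|\iota^*\mathbf C^{-1}\iota\|\le\gamma^k$. By Lemma \ref{cov},
\[
\mathbf C^{-1}\le\prod_{s=1}^k\big(1+KH_1^{(s)}+KH_2^{(s)}\big).
\]
Expand the product, and consider a term containing $j$ of the operators $H$. The operator $H_1^{(s)}$ involves only index $s$ and factor $s-1$, and $H_2^{(s)}$ only index $s$ and factor $s$. Group the operators according to the factor they involve. There are at least $j/2$ groups, and different groups act on different tensor legs. Each group is a product of one or two commuting positive contractions, so it is dominated by one of its members. By \eqref{xbounds}, its compression by $\iota$ has norm at most $1/n$. Hence
\[
\|\iota^*\mathbf C^{-1}\iota\|\le\sum_j\binom kj(2K)^jn^{-j/2}=\gamma^k .\qedhere
\]
\end{proof}

We next expand $E_MP(\tilde S)$ in the functionals $\ell_I$. We use formal series $f=\sum_If_I\zeta_I$ with $f_I\in M$, in non-commuting variables $\zeta_1,\dots,\zeta_n$ which commute with $M$. Maps such as $\tau$ and $\eta_{ij}$ are applied to the coefficients. Let $\lambda=\theta^{-1/2}$ and
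\[
\|f\|_\lambda=\sum_{k\ge0}\lambda^k\Big\|\sum_{|I|=k}f_I^*f_I\Big\|^{1/2}.
\]
The series of finite norm form a Banach algebra, on which $\tau$ is a contraction. The series $\bx=\sum_ix_i\zeta_i$ has norm at most $\lambda$, so $g^0=(1-\theta\bx)^{-2}$ has norm $O(1)$.

\begin{lemma}\label{series}
There is a series $g$ such that $E_MP(\tilde S)=\sum_I\ell_I(P)g_I$ for every polynomial $P$. For $n$ large in terms of $\theta$, it satisfies $\|g-g^0\|_\lambda=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\mathcal G=\sum_IE_M(\tilde S_I)z_I$ and $\phi=\tau(\mathcal G)$. The substitution $\zeta_i=z_i\phi$ is an automorphism of the algebra of formal series, so we may define $g$ by
\[
\mathcal G=\phi\,g(\zeta)=\sum_Ig_I\,\phi z_{i_1}\phi\cdots z_{i_k}\phi .
\]
The coefficient of a monomial $P$ in $\phi z_{i_1}\phi\cdots z_{i_k}\phi$ is $\ell_I(P)$. This proves the first assertion. Also $\tau(g)=1$.

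In a moment of $\tilde S$, the first letter either contributes $2\theta x_i$ or is paired with a later letter. Thus
\[
\mathcal G^{-1}=1-2\theta\sum_ix_iz_i-\sum_{i,j}z_i\eta_{ij}(\mathcal G)z_j .
\]
Multiplying on the right by $\phi$ gives
\[
g^{-1}=\phi-2\theta\bx-\sum_{i,j}\zeta_i\eta_{ij}(g)\zeta_j .
\]
Since $\tau(g)=1$, we have $\eta_{ij}(g)=\delta_{ij}-\theta^2x_ix_j-\theta^2\tau(x_jx_ig)+\eta'_{ij}(g)$, where $\eta'$ is defined like $\eta$ with $C'$ in place of $C$. Put $\Theta(f)=\sum_{i,j}\zeta_i\eta'_{ij}(f)\zeta_j$. Collecting the terms with scalar coefficients, we find a scalar series $r$ without constant term such that
\begin{align}\label{dyson}
g^{-1}=(1-\theta\bx)^2+r-\Theta(g),\qquad\tau(g)=1 .
\end{align}
The square here is the reason for the choice of constants in \eqref{planted}. The system \eqref{dyson} has only one formal solution $(g,r)$. Indeed, the first equation determines the degree $k$ part of $g+r$ from the parts of lower degree, and the second separates $g$ from $r$. So it suffices to find a solution near $(g^0,0)$ in the Banach algebra.

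We need two estimates. By Cauchy-Schwarz,
\[
\sum_{i,j}\eta'_{ij}(y)^*\eta'_{ij}(y)\le\|y\|_2^2\,\mathcal T(C'^*C'),
\]
so Lemma \ref{cov} shows that the linear map $\Theta$ has norm $O(n^{-1/2})$. Next, \eqref{xbounds} gives, for $k\ge1$,
\[
\sum_{|I|=k}|\tau(x_I)|^2\le\frac1n\sum_{|I|=k-1}\|x_I\|_2^2\le\frac1n .
\]
Hence $\|\tau(\bx^jf\bx^k)\|_\lambda\le n^{-1/2}\lambda^{j+k}\|f\|_\lambda$ whenever $f$ is scalar and $j+k\ge1$. Summing the series for $g^0$, we obtain, for scalar $f$,
\begin{align}\label{scalar}
\|\tau(g^0)-1\|_\lambda=O(n^{-1/2}),\qquad\|\tau(g^0fg^0)-f\|_\lambda=O(n^{-1/2})\|f\|_\lambda .
\end{align}

For small series $r,v$ without constant terms, with $r$ scalar, define
\[
\hat g=\big((1-\theta\bx)^2+r-v\big)^{-1},\qquad\Psi(r,v)=\big(r+\tau(\hat g)-1,\ \Theta(\hat g)\big).
\]
A fixed point of $\Psi$ solves \eqref{dyson}. The differential of the first component is
\[
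dr-\tau(\hat g\,dr\,\hat g)+\tau(\hat g\,dv\,\hat g).
\]
By \eqref{scalar}, its $r$-derivative has norm $O(n^{-1/2}+\|r\|_\lambda+\|v\|_\lambda)$, and its $v$-derivative has norm $O(1)$. Both derivatives of the second component have norm $O(n^{-1/2})$. Use the norm $\|r\|_\lambda+K_1\|v\|_\lambda$, with $K_1$ large in terms of $\theta$. For large $n$, the map $\Psi$ is then $\frac12$-Lipschitz on a ball whose radius depends only on $\theta$. As $\Psi(0,0)=O(n^{-1/2})$, the contraction mapping theorem gives a fixed point of norm $O(n^{-1/2})$, and the estimate on $g$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hidden}]
For a series $f$, define the seminorm
\[
[f]=\Big(\sum_i\sum_I\gamma^{|I|}|\tau(X_if_I)|^2\Big)^{1/2}.
\]
By Lemma \ref{series}, $\tau(X_iP(\tilde S))=\sum_I\ell_I(P)\tau(X_ig_I)$. Polynomials in $\tilde S$ are dense in $L^2(W^*(\tilde S))$, so Lemma \ref{bessel} and Cauchy-Schwarz give $\|E[X|\tilde S]\|_2\le[g]$.

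Recall that $n>1/\ep$, so $\gamma=1+o(1)$ and we may assume $\gamma\le\lambda^2=1/\theta$. The $X_i$ are orthonormal, so $[f]\le\|f\|_\lambda$, and in particular $[g-g^0]=o(1)$. Finally $g^0=\sum_k(k+1)\theta^k\bx^k$, and Lemma \ref{trunc} gives
\[
[g^0]^2=\sum_{k\ge0}(k+1)^2(\gamma\theta^2)^kq_k\le4\gamma\theta^2+\sqrt\ep\sum_{k\ge2}(k+1)^2\theta^k=4\theta^2+o(1).\qedhere
\]
\end{proof}

\end{document}
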